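\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Cc}{\mathcal{C}_c}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert_\infty}

\title{A short proof of the strong Malthusian behavior\\
of growth-fragmentation processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

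\begin{document}
\maketitle

\begin{abstract}
A growth-fragmentation process models a population of cells which gain mass
steadily and divide at random times. Bertoin and Watson proved that if very
small and very large cells grow at a relative rate below the Malthus exponent,
then the rescaled population converges in $L^1$ to a random multiple of a
deterministic profile. Their proof rests on a spinal decomposition. We give a
shorter one, based on a single variance inequality: after rescaling, every cell
carries an exponentially small weight, and so do its descendants over a fixed
period. This inequality yields both the uniform integrability of the intrinsic
martingale and the law of large numbers, with convergence in $L^2$.
\end{abstract}

\section{Introduction}

We consider a population in which each individual is characterized by its mass.
An individual of mass $x$ grows at speed $c(x)$ and divides at rate $B(x)$. At
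division she is replaced by daughters of masses $xp_1,xp_2,\dotsc$, where the
sequence $\pp=(p_i)$ has sum $1$ and law $\kappa(x,\dd\pp)$. The daughters then
follow the same rules, independently of one another. The
\emph{growth-fragmentation process} $\Zz=(\Zz_t,t\ge0)$ records the masses
present at time $t$ as a point measure on $(0,\infty)$. We write $\PP_x$ for its
law when it starts from one individual of mass $x$, and $\br{m,f}$ for
$\int f\,\dd m$. Throughout, $B$ is measurable and bounded, $c$ is continuous and
positive, and
\[
 \gamma:=\sup_{x>0}c(x)/x<\infty .
\]

The average behavior of $\Zz$ can be read from the piecewise deterministic
Markov process $X$ with generator
\begin{equation}\label{e:gen}
 \mathcal Gg(x)=c(x)g'(x)+B(x)\int\sum_{i}p_i\bigl(g(xp_i)-g(x)\bigr)\,
 \kappa(x,\dd\pp).
\end{equation}
Put $H(y)=\inf\{t>0:X_t=y\}$ and
\[
 \Ee_t=\exp\Bigl(\int_0^t\frac{c(X_s)}{X_s}\,\dd s\Bigr),\qquad
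 L_{x,y}(q)=\EE_x\bigl[\e^{-qH(y)}\Ee_{H(y)};\,H(y)<\infty\bigr].
\]
Fix $x_0>0$. We assume that $X$ is \emph{irreducible}, that is,
$\PP_x(H(y)<\infty)>0$ for all $x,y>0$, and \emph{aperiodic}, that is, the finite
values of the return time to $x_0$ are not almost surely confined to a lattice
$r\mathbb Z$. The \emph{Malthus exponent} is
$\lambda=\inf\{q\in\mathbb R:L_{x_0,x_0}(q)<1\}$, and we set
\[
 \ell(x)=L_{x,x_0}(\lambda),\qquad h(x)=x\ell(x),\qquad
 \nu(\dd y)=\frac{\dd y}{h(y)c(y)\lvert L'_{y,y}(\lambda)\rvert},
\]
the derivative being taken from the right. The main hypothesis is
\begin{equation}\label{e:main}
 \limsup_{x\to0+}\frac{c(x)}x<\lambda\qquad\text{and}\qquad
 \limsup_{x\to\infty}\frac{c(x)}x<\lambda .
\end{equation}
Write $\Cc$ for the continuous functions with compact support in $(0,\infty)$.
The following facts about $X$ are known; see \cite[Theorem~4.4 and
Lemma~4.6]{BW18} and \cite[Theorem~1.2]{Ber19}.

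\begin{theorem}\label{t:mean}
Assume \eqref{e:main}. The function $\ell$ is positive, bounded and continuous,
and $\br{\nu,h}=1$. For all $x>0$, $t\ge0$ and $f\in\Cc$,
\[
 \EE_x[\e^{-\lambda t}\Ee_t\,\ell(X_t)]=\ell(x)
 \qquad\text{and}\qquad
 \lim_{s\to\infty}x\,\EE_x\Bigl[\e^{-\lambda s}\Ee_s\frac{f(X_s)}{X_s}\Bigr]
 =h(x)\br{\nu,f}.
\]
\end{theorem}

Starting from these facts, Bertoin and Watson \cite{BW20} proved that the
population itself, and not just its mean, has a Malthusian behavior. Our purpose
is to give a simpler proof of their theorem.

\begin{theorem}\label{t:main}
Assume \eqref{e:main} and let $x>0$. Then $W_t=\e^{-\lambda t}\br{\Zz_t,h}$
converges $\PP_x$-almost surely to a limit $W_\infty$ with
$\EE_x[W_\infty]=h(x)$. For every continuous $f$ with $\nm{f/h}<\infty$,
\[
 \lim_{t\to\infty}\e^{-\lambda t}\br{\Zz_t,f}=\br{\nu,f}\,W_\infty
 \qquad\text{in }L^1(\PP_x),\text{ and indeed in }L^2(\PP_x).
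\]
\end{theorem}

The proof in \cite{BW20} tilts the law of the population by $W$ and decomposes
the tilted process along a spine. A Lyapunov estimate for the generator of the
spine then shows that $W$ is bounded in $L^2$. This bound is made locally uniform
in the initial mass, and the method of Nerman \cite{Ner} is applied to the
individuals whose masses lie in a compact set. Among later works, Horton and
Watson \cite{HW} obtain almost sure convergence for a model with bounded cell
sizes. Bansaye, Berah and Cloez \cite{BBC} obtain it for general branching
processes under an $L\log L$ condition, provided that the mean semigroup
converges at a suitable rate in a weighted total variation norm.
Theorem~\ref{t:mean} only supplies weak convergence, with no rate. Moment
methods for other classes of branching Markov processes are developed in
\cite{JS,DEH}.

Our argument is as follows. By \eqref{e:main}, all masses at time $t$ are
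$O(\e^{(\lambda-\delta)t})$ for some $\delta>0$, and during a further time $s$ the
total mass of a family is multiplied by at most $\e^{\gamma s}$. Both bounds are
deterministic. Given the population at time $t$, the variable
$\e^{-\lambda(t+s)}\br{\Zz_{t+s},f}$ is therefore a sum of independent terms, each
of size $O(\e^{\gamma s-\delta t})$, and its conditional variance is of the same
order on average. With $f=h$ and $s=1$, this shows that $W$ is bounded in $L^2$.
With a general $f$ and a large fixed $s$, it reduces Theorem~\ref{t:main} to a
statement about means. The spinal decomposition, the analysis of its generator
and the locally uniform second moment bound are no longer needed.

Several ingredients are borrowed. Conditioning at an intermediate time is
classical \cite{AH,Ner}, as is the size-biased tagging of a fragment
\cite{Ber06,BW18}. The deterministic bound on masses appears in
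\cite[Section~4]{BW20}, where it is applied to the spine, and the comparison of
nearby initial masses in Lemma~\ref{l:unif} is adapted from the same section.
The simplification comes from applying the mass bound to all individuals at
once, inside the conditional variance.

Section~\ref{s:model} fixes the notation and Section~\ref{s:m21} relates $\Zz$ to
$X$. The variance inequality is proved in Section~\ref{s:var}, and
Theorem~\ref{t:main} in Section~\ref{s:lln}. These sections use
Theorem~\ref{t:mean} and no result of \cite{BW20}. The papers \cite{BW18,Ber19}
assume that the jump kernel of $X$ has a density, and \cite{BW20} remarks that
this assumption can be dropped. So as not to depend on that remark, we also
prove Theorem~\ref{t:mean} for general kernels, in Section~\ref{s:mean}.

\section{The growth-fragmentation process}\label{s:model}

The kernel $\kappa$ is a probability kernel from $(0,\infty)$ to the set of
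sequences $p_1\ge p_2\ge\dots\ge0$ with $\sum p_i=1$ and $p_1<1$. Individuals are
labeled by finite words of positive integers, $ui$ being the $i$-th daughter of
$u$, and are constructed generation by generation. Those of zero mass are
discarded. During her life, the mass of an individual solves $\dot y=c(y)$. It
thus takes the time
\[
 \tau(y,z)=\int_y^z\frac{\dd w}{c(w)}
\]
to grow from $y$ to $z>y$, and the probability that no fission occurs meanwhile
is at least $\e^{-\nm B\tau(y,z)}$.

Let $\Uu_t$ be the countable, possibly infinite, set of individuals alive at time
$t$, and let $Z^u_t$ be their masses, so that
$\Zz_t=\sum_{u\in\Uu_t}\delta_{Z^u_t}$. Write $\FF_t$ for the history of the
population up to time $t$. The \emph{branching property} states that
$\Zz_{t+s}=\sum_{u\in\Uu_t}\Zz^{(u)}_s$, where, given $\FF_t$, the processes
$\Zz^{(u)}$ are independent with laws $\PP_{Z^u_t}$.

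We assume \eqref{e:main} from now on, and choose $\delta>0$ and $0<a<x_0<b$ with
\begin{equation}\label{e:K}
 c(y)/y\le\lambda-\delta\qquad\text{for all }y\notin K:=[a,b].
\end{equation}
Note that $\lambda>\delta$, because $c>0$. Along a line of descent, the logarithm
of the mass only jumps downwards, and its derivative is at most $\lambda-\delta$
whenever the mass exceeds $b$. Hence, under $\PP_x$,
\begin{equation}\label{e:max}
 Z^u_t\le(x\vee b)\,\e^{(\lambda-\delta)t}
 \qquad\text{for all }t\ge0\text{ and }u\in\Uu_t .
\end{equation}

\section{A pathwise many-to-one formula}\label{s:m21}

Let $\Tt$ denote the whole history of the population. Given $\Tt$, tag a line of
descent: start from the progenitor and, at each fission, pass to the $i$-th
daughter with probability $p_i$. Since $B$ is bounded, this line almost surely
meets finitely many fissions in each bounded time interval. The mass along it is
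the right-continuous Markov process with generator \eqref{e:gen}, so we call it
$X$. Below, $\EE_x[\,\cdot\mid\Tt]$ is the integral over the choice of the line.

\begin{lemma}\label{l:m21}
$\PP_x$-almost surely, for all $t\ge0$ and all measurable $f\ge0$,
\[
 \br{\Zz_t,f}=x\,\EE_x\Bigl[\Ee_t\frac{f(X_t)}{X_t}\Bigm|\Tt\Bigr].
\]
\end{lemma}

\begin{proof}
For $u\in\Uu_t$, let $r_u$ be the product of the daughter-to-mother mass ratios
along her ancestry. Given $\Tt$, the tagged line passes through $u$ with
probability $r_u$. On that event $Z^u_t=X_t=x\Ee_tr_u$, since $\log X$ has
derivative $c(X)/X$ between jumps. Thus $u$ contributes
$r_u\cdot f(Z^u_t)/r_u$ to the right-hand side. Sum over $u\in\Uu_t$.
\end{proof}

In particular $\br{\Zz_t,h}=x\,\EE_x[\Ee_t\ell(X_t)\mid\Tt]$. As
$\Ee_t\le\e^{\gamma t}$, this gives
\begin{equation}\label{e:total}
 \br{\Zz_t,h}\le\nm\ell\,x\,\e^{\gamma t}\qquad\PP_x\text{-a.s.},
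\end{equation}
and, by dominated convergence, shows that $W$ has right-continuous paths.

For measurable $f$ with $\nm{f/h}<\infty$, set
\[
 Y_t(f)=\e^{-\lambda t}\br{\Zz_t,f},\qquad P_tf(x)=\EE_x[Y_t(f)],
\]
so that $W_t=Y_t(h)$. By Lemma~\ref{l:m21}, Theorem~\ref{t:mean} says that
\begin{equation}\label{e:P}
 P_th=h,\qquad\text{and}\qquad
 \lim_{t\to\infty}P_tf(x)=h(x)\br{\nu,f}\quad\text{for }f\in\Cc,\ x>0.
\end{equation}
The branching property gives $\EE_x[Y_{t+s}(f)\mid\FF_t]=Y_t(P_sf)$. In
particular, $W$ is a martingale with mean $h(x)$, called the \emph{intrinsic
martingale}.

\section{A variance bound and the intrinsic martingale}\label{s:var}

The next inequality is the only second moment estimate that we need.

\begin{lemma}\label{l:var}
Let $C_x=\nm\ell\,(x\vee b)\,h(x)$. For all measurable $f$ with $0\le f\le h$ and
all $s,t\ge0$,
\[
 \EE_x\Bigl[\bigl(Y_{t+s}(f)-Y_t(P_sf)\bigr)^2\Bigr]\le C_x\,\e^{\gamma s-\delta t}.
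\]
\end{lemma}

\begin{proof}
Given $\FF_t$, the variable $Y_{t+s}(f)$ has mean $Y_t(P_sf)$ and is the sum of
the independent variables $\xi_u=\e^{-\lambda(t+s)}\br{\Zz^{(u)}_s,f}$,
$u\in\Uu_t$. By \eqref{e:total} and then \eqref{e:max},
\[
 0\le\xi_u\le\e^{-\lambda t}\,\nm\ell\,Z^u_t\,\e^{\gamma s}
 \le\theta:=\nm\ell\,(x\vee b)\,\e^{\gamma s-\delta t}.
\]
Consequently,
\[
 \operatorname{Var}\bigl(Y_{t+s}(f)\mid\FF_t\bigr)
 \le\sum_{u\in\Uu_t}\EE_x[\xi_u^2\mid\FF_t]
 \le\theta\,\EE_x[Y_{t+s}(f)\mid\FF_t].
\]
Take expectations and use $P_{t+s}f(x)\le h(x)$.
\end{proof}

\begin{proposition}\label{p:W}
The martingale $W$ is bounded in $L^2(\PP_x)$. It therefore converges almost
surely and in $L^2(\PP_x)$, and its limit has mean $h(x)$.
\end{proposition}

\begin{proof}
Martingale increments are orthogonal, so Lemma~\ref{l:var} with $f=h$ and $s=1$
yields
\[
 \sup_{t\ge0}\EE_x[W_t^2]=h(x)^2+\sum_{n\ge0}\EE_x[(W_{n+1}-W_n)^2]
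 \le h(x)^2+\frac{C_x\e^\gamma}{1-\e^{-\delta}}.\qedhere
\]
\end{proof}

\section{Convergence of the population}\label{s:lln}

We first note that the convergence in \eqref{e:P} is locally uniform.

\begin{lemma}\label{l:unif}
If $f$ is continuous and $0\le f\le h$, then $P_tf\to\br{\nu,f}h$ as
$t\to\infty$, uniformly on compact subsets of $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $t_n\to\infty$ and $y_n\to y>0$. It suffices to show that
$P_{t_n}f(y_n)\to\br{\nu,f}h(y)$. Fix $z>y$ and put $\tau_n=\tau(y_n,z)$. Keeping
only the event that the progenitor reaches $z$ before dividing, we get for large
$n$
\[
 P_{t_n}f(y_n)\ge\e^{-(\lambda+\nm B)\tau_n}P_{t_n-\tau_n}f(z).
\]
Since $f$ is an increasing limit of functions in $\Cc$, \eqref{e:P} implies that
$\liminf_tP_tf(z)\ge\br{\nu,f}h(z)$. Letting $n\to\infty$ and then
$z\downarrow y$ gives $\liminf_nP_{t_n}f(y_n)\ge\br{\nu,f}h(y)$. The same
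inequality for $h-f$ is the matching upper bound, because $P_th=h$ and
$\br{\nu,h}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The claims about $W$ are in Proposition~\ref{p:W}. By linearity we may assume
$0\le f\le h$, and then $g_s:=\lvert P_sf-\br{\nu,f}h\rvert\le h$. Given
$\varepsilon>0$, choose $\varphi\in\Cc$ with $0\le\varphi\le h$ and
$\br{\nu,\varphi}\ge1-\varepsilon$. By Lemma~\ref{l:unif}, we can fix $s$ such that
$g_s\le\varepsilon h$ on the support of $\varphi$. Then
$g_s\le\varepsilon h+h-\varphi$ everywhere, and Lemma~\ref{l:var} gives
\begin{align*}
 \EE_x\bigl\lvert Y_{t+s}(f)-\br{\nu,f}W_t\bigr\rvert
 &\le\EE_x\bigl\lvert Y_{t+s}(f)-Y_t(P_sf)\bigr\rvert+P_tg_s(x)\\
 &\le\bigl(C_x\e^{\gamma s-\delta t}\bigr)^{1/2}+\varepsilon h(x)+h(x)-P_t\varphi(x).
\end{align*}
By \eqref{e:P}, the last line has a limit at most $2\varepsilon h(x)$ as
$t\to\infty$. Since $W_t\to W_\infty$ in $L^1$ and $\varepsilon$ is arbitrary,
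$Y_t(f)\to\br{\nu,f}W_\infty$ in $L^1(\PP_x)$. Finally, $Y_t(f)^2\le W_t^2$, and the
family $(W_t^2)$ is uniformly integrable by Proposition~\ref{p:W}. So the
convergence also holds in $L^2(\PP_x)$.
\end{proof}

\section{The mean behavior for general kernels}\label{s:mean}

This section proves Theorem~\ref{t:mean} without a density assumption. It
concerns the process $X$ alone, and can be skipped by a reader who grants that
theorem. Steps 1, 3 and 4 follow ideas of \cite{BW18,Ber19}. In Step 2, a drift
inequality and the series argument of Khas'minskii \cite{Kha} replace the use of
the Krein--Rutman theorem in \cite{Ber19}.

We use the limit theorem for regenerative processes \cite[Theorem~VI.1.2]{Asm}:
if a right-continuous regenerative process in a metric space has an almost surely
finite delay, and a non-lattice cycle length of finite mean $m$, then it converges
in law. The limit is the expected occupation measure of one cycle, divided by $m$.

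Write $H=H(x_0)$, $L=L_{x_0,x_0}$ and $M_t=\e^{-\lambda t}\Ee_t$, with $M_\infty=0$.
Thus $\ell(x)=\EE_x[M_H]$. We have $\lambda\le\gamma$, since $L(q)<1$ for
$q>\gamma$. Two visits of $X$ to the same point are separated by a jump, so such
visits do not accumulate.

\medskip\noindent\emph{Step 1: $\ell$ is positive and bounded.}
Positivity follows from irreducibility, and $\ell(x_0)=L(\lambda)\le1$ by monotone
convergence. For $z\ne x_0$, the strong Markov property gives
\[
 \ell(y)\ge\EE_y[M_{H(z)};\,H(z)<H]\,\ell(z).
\]
For $(y,z)=(x_0,a)$ the expectation is positive, since otherwise no excursion from
$x_0$ would visit $a$. So $\ell(a)<\infty$. For $y=a<z<x_0$, and for
$y=x_0<z\le b$, paths without jumps show that the expectation is at least
$\e^{-(\lambda+\nm B)\tau(a,b)}$. Hence $\ell$ is bounded on $K$. When $X$ starts
outside $K$, \eqref{e:K} gives $M\le1$ up to its entrance in $K$, which occurs no
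later than $H$. Therefore $\ell\le1\vee\sup_K\ell$ everywhere.

\medskip\noindent\emph{Step 2: $L(\lambda)=1$ and $\lvert L'(\lambda)\rvert<\infty$.}
There are $T,\eta>0$ with $\PP_y(H\le T)\ge\eta$ for all $y\in K$: let $X$ grow to
$b$ without jumping, and use irreducibility from $b$. By the Markov property at
time $t$,
\[
 \EE_x[M_t;\,t<H,\,X_t\in K]\le\eta^{-1}\e^{\lambda T}\,\EE_x[M_H;\,t<H\le t+T].
\]
Integrating in $t$ gives
$\EE_x\int_0^HM_t\Ind_K(X_t)\,\dd t\le\eta^{-1}\e^{\lambda T}T\nm\ell$. Next,
$\dd M_t\le(-\delta+\gamma\Ind_K(X_t))M_t\,\dd t$ by \eqref{e:K}. As $M_0=1$ and
$M\ge0$, it follows that
\[
 \delta\int_0^HM_t\,\dd t\le1+\gamma\int_0^HM_t\Ind_K(X_t)\,\dd t .
\]
So the positive operator $Rg(x)=\EE_x\int_0^HM_tg(X_t)\,\dd t$ satisfies
$A:=\nm{R\Ind}<\infty$. The Markov property gives
\[
 \EE_x\int_0^H\frac{t^n}{n!}M_t\,\dd t=R^{n+1}\Ind(x)\le A^{n+1},\qquad n\ge0 .
\]
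For $0<\varepsilon<1/A$ we can sum the exponential series, and obtain
\[
 L(\lambda-\varepsilon)\le1+(\gamma+\varepsilon)\,
 \EE_{x_0}\int_0^H\e^{\varepsilon t}M_t\,\dd t<\infty .
\]
Thus $L$ is finite and differentiable near $\lambda$, and $L(\lambda)=1$ by the
definition of $\lambda$.

\medskip\noindent\emph{Step 3: $\ell$ is harmonic and continuous.}
Let $H=H_1,H_2,\dotsc$ be the successive visits to $x_0$, and let $D$ be the first
of them strictly after $t$. Put $v_n=\EE_x[M_{H_n};H_n\le t]$, which tends to $0$
because $v_n\le\e^{\gamma t}\PP_x(H_n\le t)$. Since $\ell(x_0)=1$, the strong Markov
property gives $\EE_x[M_{H_{n+1}};H_n\le t<H_{n+1}]=v_n-v_{n+1}$. Hence
\[
 \EE_x[M_t\ell(X_t)]=\EE_x[M_D]=\EE_x[M_H;H>t]+\sum_{n\ge1}(v_n-v_{n+1})=\ell(x).
\]
Apply this with $t=\tau(x,z)$ for some $z>x$. Then $M_t=1+O(t)$ as $t\to0$, and
$X_t=z$ outside an event of probability at most $\nm Bt$. As $\ell$ is bounded,
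$\ell(x)-\ell(z)=O(\tau(x,z))$ uniformly, so $\ell$ is continuous.

\medskip\noindent\emph{Step 4: convergence.}
By Step 3, $M_t\ell(X_t)/\ell(x)$ is a positive $\PP_x$-martingale of mean $1$. Let
$\QQ_x$ be the law on paths with this density up to each time $t$. Under these
laws $X$ is again strong Markov, irreducible and aperiodic, and optional stopping
gives
\begin{equation}\label{e:hit}
 \QQ_x(H(y)\in\dd t)=\frac{\ell(y)}{\ell(x)}\,\EE_x[M_{H(y)};\,H(y)\in\dd t].
\end{equation}
In particular $\QQ_x(H<\infty)=1$ for all $x$, and $H$ has mean
$m=\lvert L'(\lambda)\rvert<\infty$ under $\QQ_{x_0}$. By regeneration at $x_0$, the
law of $X_t$ under $\QQ_x$ converges weakly to a probability measure $\pi$. A
change of variable between jumps in the occupation measure shows that
$\pi(\dd y)=n(y)\,\dd y/(mc(y))$, where $n(y)$ is the mean number of visits to $y$
during one cycle.

By irreducibility $n(y)>0$, so $y$ is visited infinitely often. We compute the
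long-run number of visits to $y$ per unit time in two ways, by the strong law of
large numbers. Cycles from $x_0$ give $n(y)/m$. Cycles from $y$ give the inverse
of the mean return time to $y$, which is $1/\lvert L'_{y,y}(\lambda)\rvert$ by
\eqref{e:hit}. Therefore $\pi(\dd y)=h(y)\nu(\dd y)$, and $\br{\nu,h}=1$. Finally,
for $f\in\Cc$,
\[
 x\,\EE_x\Bigl[M_t\frac{f(X_t)}{X_t}\Bigr]
 =h(x)\int\frac{f(X_t)}{h(X_t)}\,\dd\QQ_x
 \longrightarrow h(x)\br{\pi,f/h}=h(x)\br{\nu,f}.
\]
This proves Theorem~\ref{t:mean}.\qed

\end{document}
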